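# The exact strong-field law of energy diffusion in a driven random-matrix model of quantum chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of energy under a harmonic field for a chaotic system modelled by a banded Gaussian matrix, in the limit of densely spaced levels. The band profile is any positive rational function with an $\omega^{-4}$ tail. We prove that for every amplitude and frequency of the field the energy distribution is asymptotically Gaussian, with a positive diffusion coefficient $D$. For a weak field $D$ is given by the Fermi golden rule. For a strong field $F$ it is $D\simeq(16/3\pi^2)\,\hbar F\langle\dot x^2\rangle/\langle x^2\rangle^{1/2}$, where $x$ is the driven coordinate. This proves the linear law that Elyutin estimated near resonance, determines its constant, and extends it to every fixed frequency. The error is bounded uniformly in time.

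PACS number: 05.45.Mt

## I. Introduction

A chaotic system in an oscillating field gains and loses energy almost at random, and the dispersion of its energy grows as $\langle\Delta E^2\rangle\approx2Dt$. Linear response theory gives $D$ when the field is weak. We ask what replaces it when the golden-rule transition rate exceeds all the classical frequencies of the problem.

We take $H=H_0+Fx\sin\omega_0t$ and use the statistical model of Ref. [1]. The levels of $H_0$ are $E_k=k/\rho$, $k\in\mathbb Z$, and the system starts in the level $k=0$. The matrix $x_{jk}$ is real symmetric, with independent centred Gaussian entries. Their variance is set by the classical power spectrum of the coordinate [2],

$$\overline{x_{jk}^2}=\frac{S_x(\omega_{jk})}{\hbar\rho},\qquad \omega_{jk}=\frac{E_j-E_k}{\hbar},\tag{1}$$

and is doubled on the diagonal. With $\langle x^2\rangle=\int S_x\,d\omega$, we introduce

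$$\sigma(\omega)=\frac{S_x(\omega)}{\langle x^2\rangle},\qquad \nu^2=\int\omega^2\sigma\,d\omega=\frac{\langle\dot x^2\rangle}{\langle x^2\rangle},\qquad g=\frac{F\langle x^2\rangle^{1/2}}{\hbar}.\tag{2}$$

We assume throughout that **$\sigma$ is an even rational function, positive on the real axis, and $\omega^4\sigma(\omega)$ has a finite positive limit at infinity**. The profile used in the simulations of Ref. [1] is of this kind.

For small $g$ the golden rule gives

$$D=\frac\pi2\,\omega_0^2F^2S_x(\omega_0).\tag{3}$$

Cohen and Kottos [3] found that Eq. (3) fails at large $g$. They proposed $D\propto F^{3/2}$ on general random-matrix grounds. For the banded model they expected an exponent drifting from $3/2$ to $1$, and their data for a flat band fitted about $5/4$.

Elyutin [1] assumed uncorrelated amplitudes and obtained, with numerical support, the estimate

$$D\approx K_3\,\hbar^2\tilde\omega^2\,\Omega\sqrt{\Gamma\hbar\rho}.\tag{4}$$

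Here $\tilde\omega$ and $\Gamma$ are the position and width of the spectral peak, and $\Omega\propto F$ is the peak Rabi frequency. The constant $K_3$ was not determined, and the estimate was restricted to $|\omega_0-\tilde\omega|\le\Gamma$.

Later, Elyutin and Rubtsov [4] studied the correlations between matrix elements that this model omits. Dabelow and Reimann [5] approximated the survival amplitude of the driven model in the transient stage before heating. Quantum diffusion has been proved for static band matrices [6] and for Markovian random potentials [7]. We know of no derivation of the long-time coefficient for a strong periodic drive.

A simple estimate suggests the answer. Put $f=\sin\omega_0t$. Over short times $H_0$ is negligible, and $x$ has a semicircular spectrum. The survival amplitude after a time $u$ is therefore $G(u)=J_1(2g|f|u)/(g|f|u)$, where $J_1$ is the Bessel function. If this amplitude cuts off the time integral in the golden rule, then

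$$D\approx\hbar^2\nu^2g^2f^2\int_0^\infty G^2du=\frac{8}{3\pi}\hbar^2\nu^2g|f|.\tag{5}$$

This is not a proof, for two reasons. First, it applies equally to a static field, where energy conservation forbids unbounded diffusion and the spreading saturates [8]. Long-time correlations can thus cancel Eq. (5) completely. Second, whenever $f$ changes sign the evolution generated by $x$ runs backwards, which could produce an echo. We show that neither effect changes the leading term for a harmonic field.

**Theorem.** *Let $\rho\to\infty$ at fixed $g$, $\sigma$, $\omega_0$ and $t$. The ensemble-averaged distribution of $\Delta E(t)$ and its second moment converge, and the limit has the following properties.*

*(i) For all $g>0$ and $\omega_0>0$ there is $D>0$ such that $\langle\Delta E^2\rangle-2Dt$ is bounded in $t$. As $t\to\infty$, the variable $\Delta E/\sqrt{2Dt}$ converges in distribution to a standard Gaussian.*

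*(ii) As $g\to0$, Eq. (3) holds with relative error $O(g^2)$.*

*(iii) As $g\to\infty$, uniformly in $t\ge0$,*

$$\frac{\langle\Delta E^2(t)\rangle}{\hbar^2}=\frac{16}{3\pi}\,\nu^2g\int_0^t|\sin\omega_0u|\,du+O\big(g^{29/30}(1+t)\big).\tag{6}$$

*In particular,*

$$D=\frac{16}{3\pi^2}\,\hbar F\,\frac{\langle\dot x^2\rangle}{\langle x^2\rangle^{1/2}}\,\big[1+O(g^{-1/30})\big].\tag{7}$$

*The constants in the $O$ terms depend only on $\sigma$ and $\omega_0$.*

## II. Theory

We set $\hbar=1$, $\Theta=\pi/\omega_0$ and $C(t)=\int e^{i\omega t}\sigma(\omega)\,d\omega$. Since $\sigma$ is rational, $C$ and $C'$ decay exponentially. The letter $c$ denotes positive constants that depend only on $\sigma$ and $\omega_0$ and may change from line to line.

### A. The limit of dense levels

We first write $C$ as the correlation function of a linear Markov process that has only one undamped direction.

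**Lemma 1.** *There are a finite-dimensional Euclidean space $\mathfrak k$, orthonormal vectors $\xi,\eta\in\mathfrak k$, an operator $B$ and a number $\gamma>0$ such that*

$$C(t)=\langle\xi,e^{-Bt}\xi\rangle\ \ (t\ge0),\qquad B\xi=-B^T\xi=\nu\eta,\qquad \tfrac12(B+B^T)\ge\gamma\,(1-|\xi\rangle\langle\xi|).\tag{8}$$

*Proof.* The Laplace transform $\hat C(z)=z^{-1}-\nu^2z^{-3}+O(z^{-4})$ is rational, and $\operatorname{Re}\hat C(i\omega)=\pi\sigma(\omega)>0$. Its real part is therefore positive for $\operatorname{Re}z\ge0$. Hence $\kappa(z)=1/\hat C(z)-z=\nu^2/z+O(z^{-2})$ has no poles there. Moreover, $\operatorname{Re}\kappa(i\omega)=\pi\sigma/|\hat C|^2$ is positive, and $\omega^2\operatorname{Re}\kappa(i\omega)$ has a positive limit.

The Kalman–Yakubovich–Popov lemma ([9], Lemmas 6.1 and 6.3) states that a real rational function with these properties equals $\langle b,(z+B_\perp)^{-1}b\rangle$ on some finite-dimensional Euclidean space, with $B_\perp+B_\perp^T\ge2\gamma>0$. The behaviour at infinity gives $\|b\|=\nu$.

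Put $\eta=b/\nu$ and adjoin a unit vector $\xi$. Define $B\xi=\nu\eta$, and $Bv=B_\perp v-\nu\langle\eta,v\rangle\xi$ for $v\perp\xi$. Then $\langle\xi,(z+B)^{-1}\xi\rangle=1/(z+\kappa)=\hat C$. ∎

The stationary Ornstein–Uhlenbeck process with drift $-B$ and unit covariance supplies a real Hilbert space $\mathfrak h$, an orthogonal group $O_t$, and isometries $j_t=O_tj_0:\mathfrak k\to\mathfrak h$ with

$$j_t^*j_s=e^{-B(t-s)},\qquad t\ge s.\tag{9}$$

Put $\xi_t=j_t\xi$, so that $\langle\xi_t,\xi_s\rangle=C(t-s)$. Since $\|\dot\xi_t\|=\nu$ and $j_t^*\dot\xi_t=\nu\eta$, we have $\dot\xi_t=\nu j_t\eta$.

The *past* and *future* of $s$ are the closed spans of $j_u\mathfrak k$ with $u\le s$ and $u\ge s$. By Eq. (9), on the past of $s$ we have $j_t^*=e^{-B(t-s)}j_s^*$ for $t\ge s$. Thus a vector $v$ in the past projects onto the future as $j_sj_s^*v$. This is the Markov property.

Let $\mathcal F(\mathfrak h)=\mathbb Ce_0\oplus\bigoplus_{n\ge1}\mathfrak h_{\mathbb C}^{\otimes n}$ be the full Fock space. We call its product vectors *words*. The operators $\ell(v)$ and $r(v)$ attach the letter $v$ on the left and on the right. For a contraction $T$, the operator $\mathcal F(T)$ applies $T$ to every letter. For real $v$ put

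$$V(v)=\ell(v)+\ell(v)^*,\qquad A(v)=i[\ell(v)^*-\ell(v)],\qquad P(v)=1-\ell(v)\ell(v)^*.$$

We use the following standard facts [10].

- The functional $\operatorname{tr}a=\langle e_0,ae_0\rangle$ is a trace on the algebra generated by the $V(v)$. We write $\|a\|_2=\|ae_0\|$.
- The trace of $V(v_1)\cdots V(v_n)$ is the sum, over noncrossing pairings, of the products of $\langle v_i,v_j\rangle$.
- For $\|v\|=1$, $V(v)$ has the semicircle distribution on $[-2,2]$.
- Right multiplication of $a$ by $V(v)$ acts on $ae_0$ as $r(v)+r(v)^*$.

Let $P_0$ be the projector on $e_0$. For a unit vector $v$, direct calculation gives

$$i[V(v),A(v)]=2P(v),\qquad V(v)^2+A(v)^2=4-2P(v),\qquad [\ell(v)^*,r(w)]=\langle v,w\rangle P_0,\tag{10}$$

while $[\ell(v),r(w)]=0$.

The limiting dynamics, in the interaction picture, is

$$i\partial_tU(t,s)=gf(t)V_tU(t,s),\qquad V_t=V(\xi_t),\qquad \psi(t)=U(t,0)e_0,\qquad e^{i\lambda H_0}=\mathcal F(O_\lambda).$$

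This follows from the usual moment argument for band matrices [11]. At finite $\rho\ge1$, define the evolution by its Dyson series in $V_t=e^{iH_0t}xe^{-iH_0t}/\langle x^2\rangle^{1/2}$. By Wick's theorem, the mean of $\langle0|V_{t_1}\cdots V_{t_{2n}}|0\rangle$ is a sum over pairings, with paired factors using the same bond of the index path.

Each pairing contributes at most $c^n$, because summation along a bond gives at most $c$. If the bonds do not form a tree, one such sum is replaced by a single variance, which is $O(1/\rho)$. Trees correspond to noncrossing pairings and give Riemann sums for products of $C(t_i-t_j)$. The same holds with two factors $\dot V$, because $\omega^2\sigma$ is bounded and integrable.

The $n$th Dyson term thus has mean square norm at most $(cgt)^{2n}/n!$, uniformly in $\rho$. Applying $H_0$ multiplies this bound by $n^2$, and applying $e^{i\lambda H_0}$ only shifts the times. The characteristic function and the second moment of $H_0$ therefore converge term by term to those in the state $\psi(t)$.

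### B. The reduced equation

Differentiating $e^{i\lambda H_0}\psi(t)$ at $\lambda=0$ gives $H_0\psi(t)=-X(t)\psi(t)$, where $X(t)=X(t,0)$ and

$$X(t,a)=g\int_a^tf(s)\,U(t,s)\dot V_sU(s,t)\,ds.\tag{11}$$

The dispersion is $m(t)=\langle\Delta E^2\rangle=\|X(t)\|_2^2$. Since $\dot X=gf(\dot V_t-i[V_t,X])$, we have $\dot m=2gf\operatorname{tr}(\dot V_tX)$.

We now keep only the part of $X$ that can influence the future,

$$\phi(t)=\mathcal F(j_t^*)X(t)e_0\in\mathcal F(\mathfrak k).$$

This is a free analogue of Pillet's reduction for Markovian potentials, used in Ref. [7].

On $\mathcal F(\mathfrak k)$, the subscripts L and R denote the left and right versions of $V(\xi)$, $A(\xi)$ and $P(\xi)$. Put $K=V_{\rm L}-V_{\rm R}$. Let $N$ be the word length, let $\mathcal B$ be the sum of copies of $B$ acting on the individual letters, and let $\mathcal S=(\mathcal B+\mathcal B^*)/2$.

Apply $\mathcal F(j_t^*)$ to $X(t)e_0=\int_0^t\dot X(s)e_0\,ds$. The letters of the integrand lie in the past of $s$, where $\mathcal F(j_t^*)=e^{-\mathcal B(t-s)}\mathcal F(j_s^*)$. Also, $\mathcal F(j_s^*)$ turns left and right multiplication by $V_s$ into $V_{\rm L}$ and $V_{\rm R}$. Hence

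$$\dot\phi=-\mathcal B\phi-igfK\phi+g\nu f\eta,\qquad\phi(0)=0,\qquad\dot m=2g\nu f\langle\eta,\phi\rangle.\tag{12}$$

Any solution of this equation satisfies

$$\frac d{dt}\|\phi\|^2=-2\|\mathcal S^{1/2}\phi\|^2+2g\nu f\operatorname{Re}\langle\eta,\phi\rangle.\tag{13}$$

The operator $K$ is bounded and changes the length by one. Solutions with initial data of finite length therefore stay in the domain of every power of $N$, which justifies the calculations below. The integrated identities and inequalities extend to all data by continuity.

Let $\mathcal U(t,s)$ be the propagator of Eq. (12) without the source. It is a contraction, and it preserves both $e_0$ and $e_0^\perp$.

### C. Relaxation of correlations

Let $\Pi$ reverse the order of the letters. It commutes with $\mathcal B$ and anticommutes with $K$.

**Lemma 2.** *Let $Y(t)=\mathcal U(t,s)Y(s)$ be orthogonal to $e_0$. For every $g\ge0$ and $t\ge s$,*

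$$\|Y(t)\|\le2e^{-c(t-s)/(1+g^2)}\|Y(s)\|.\tag{14}$$

*For large $g$, with $s=0$ and $\Lambda=\|Y(0)\|^2-\|Y(\Theta)\|^2$,*

$$\|Y(0)\|^2\le cg^{1/3}\Lambda+c\|Y(0)+\Pi Y(\Theta)\|^2.\tag{15}$$

*Proof.* Write $Y=y+Y_1$, where $y$ is the projection on the span of the words $e_n=\xi^{\otimes n}$, $n\ge1$. These words are annihilated by both $K$ and $\mathcal S$. By Eq. (8), $\|\mathcal S^{1/2}Y\|^2\ge\gamma\|Y_1\|^2$.

Let $R$ be the restriction of $\mathcal B$ to that span:

$$Re_n=-\mathcal B^*e_n=\nu\sum_{a+b=n-1}\xi^{\otimes a}\otimes\eta\otimes\xi^{\otimes b}.$$

Then

$$R^*R=\nu^2N,\qquad\dot y=R^*Y_1,\qquad KRe_n=\nu(e_n\otimes\eta-\eta\otimes e_n),\qquad\|\mathcal B^*Re_n\|\le cn.\tag{16}$$

The third relation holds because the sum telescopes. For the fourth, $\mathcal B^*Re_n$ consists of $n$ words with a letter $B^T\eta$ and $n(n-1)/2$ mutually orthogonal words with two letters $\eta$, all with bounded coefficients.

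We use a functional of the type introduced in Ref. [12]. For $M\ge1$ put

$$z=(N+M)^{-1}y,\qquad I=\operatorname{Re}\langle Rz,Y\rangle,\qquad q=\langle y,Nz\rangle,\qquad p^2=\|P_{\rm L}Y\|^2+\|P_{\rm R}Y\|^2.$$

Then $|I|\le cM^{-1/2}\|Y\|^2$, and

$$\dot I=\|(N+M)^{-1/2}R^*Y_1\|^2-\nu^2q-\operatorname{Re}\langle\mathcal B^*Rz,Y_1\rangle+gf\operatorname{Im}\langle KRz,Y\rangle.$$

By Eq. (16), the first term is at most $\nu^2\|Y_1\|^2$. The third is at most $c\|Nz\|\|Y_1\|\le c\sqrt q\,\|Y_1\|$. The fourth involves only words that begin or end with $\eta$, so it is at most $cg|f|p\|z\|$. Thus

$$\dot I\le-\tfrac12\nu^2q+c\|Y_1\|^2+cg|f|\,p\,\|y\|/M.\tag{17}$$

Take $M=1$. Then $q\ge\|y\|^2/2$ and $p^2\le2\|Y_1\|^2$, so $\dot I\le-\nu^2\|y\|^2/8+c(1+g^2)\|Y_1\|^2$. For a small constant $c'$, the quantity $\|Y\|^2+c'I/(1+g^2)$ lies between $\|Y\|^2/2$ and $2\|Y\|^2$ and decays at the rate $c/(1+g^2)$. This proves Eq. (14).

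For Eq. (15) we need a better bound on $p$. Put $\mathcal A=A_{\rm L}-A_{\rm R}$. It has four properties.

- By Eq. (10), $i[K,\mathcal A]=2P_{\rm L}+2P_{\rm R}-4P_0$.
- It annihilates every $e_n$, so $|\langle Y,\mathcal AY\rangle|\le4\|Y_1\|^2$.
- It commutes with $\mathcal S$, because $(B+B^T)\xi=0$.
- Its commutator $[\mathcal B-\mathcal S,\mathcal A]$ is $\nu$ times the operator $\mathcal A$ built with $\eta$ in place of $\xi$. The expectation of that operator is at most $cp\|Y\|$.

Therefore

$$\frac d{dt}\langle Y,\mathcal AY\rangle=2gfp^2+O\big(\|\mathcal S^{1/2}Y\|^2+p\|Y\|\big).$$

Multiply by $f$ and integrate by parts over $[0,\Theta]$, at whose ends $f$ vanishes. Since $\Lambda=2\int_0^\Theta\|\mathcal S^{1/2}Y\|^2dt$, Young's inequality gives

$$g\int_0^\Theta f^2p^2\,dt\le c\Lambda+c\|Y(0)\|^2/g.\tag{18}$$

Integration of Eq. (17) now yields

$$\int_0^\Theta q\,dt\le c\Lambda+cM^{-1/2}\|Y(0)\|^2+cM^{-1}\sqrt{g\Lambda}\,\|Y(0)\|.$$

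This controls the part of $y$ with $N>M$, whose squared norm is at most $2q$.

The remaining part $y_<$ moves slowly, since $\|\dot y_<\|\le\nu\sqrt M\|Y_1\|$. Its values on $[0,\Theta]$ therefore differ by at most $c\sqrt{M\Lambda}$. Because $\Pi e_n=e_n$, the sum $y_<(0)+y_<(\Theta)$ is a projection of $Y(0)+\Pi Y(\Theta)$. Hence

$$\|y_<(t)\|^2\le cM\Lambda+c\|Y(0)+\Pi Y(\Theta)\|^2.$$

Add these estimates to $\int_0^\Theta\|Y_1\|^2dt\le c\Lambda$, and use $\int_0^\Theta\|Y\|^2dt\ge\Theta(\|Y(0)\|^2-\Lambda)$. With $M=g^{1/3}$ we have $\sqrt g/M=\sqrt M$. For large $g$, Young's inequality lets us absorb the terms containing $\|Y(0)\|$ on the left. This proves Eq. (15). ∎

### D. Diffusion at an arbitrary field

By Eq. (14), the solution of Eq. (12) approaches exponentially the periodic solution

$$\phi_\infty(t)=g\nu\int_{-\infty}^tf(s)\,\mathcal U(t,s)\eta\,ds,\qquad\phi_\infty(t+\Theta)=-\Pi\phi_\infty(t).\tag{19}$$

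The symmetry follows from $f(t+\Theta)=-f(t)$ and $\Pi K=-K\Pi$. Thus $m(t)-2Dt$ is bounded, with

$$D=\frac{g\nu}\Theta\int_0^\Theta f\langle\eta,\phi_\infty\rangle\,dt=\frac1\Theta\int_0^\Theta\|\mathcal S^{1/2}\phi_\infty\|^2dt.\tag{20}$$

The second form comes from Eq. (13). Switching the field on at another phase changes only the transient, so it gives the same $D$.

*Positivity.* If $D=0$, then $\phi_\infty$ lies in the span of the $e_n$. Projecting Eq. (12) on these words shows that $\phi_\infty$ is constant, and Eq. (19) then makes it zero. This contradicts Eq. (12), so $D>0$.

*Weak field.* By Eq. (14) we may expand $\phi_\infty$ in $g$. The first term is $g\nu\int_0^\infty f(t-u)e^{-Bu}\eta\,du$. The second contains only words of even length and is orthogonal to $\eta$. Since $\nu^2\langle\eta,e^{-Bu}\eta\rangle=-C''(u)$,

$$D=-\frac{g^2}2\int_0^\infty C''(u)\cos\omega_0u\,du+O(g^4)=\frac\pi2g^2\omega_0^2\sigma(\omega_0)+O(g^4).$$

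This proves (ii).

*Gaussian shape.* Here $g$ is fixed and constants may depend on it. As in Ref. [7], we use analytic perturbation theory.

Let $U'$ be the propagator with $f(t-\lambda)$ in place of $f(t)$. The characteristic function of the energy is $\operatorname{tr}[U(t,0)^*U'(t+\lambda,\lambda)]$. It differs by at most $4g|\lambda|$ from

$$\chi(\lambda,t)=\operatorname{tr}[U'(t,0)U(t,0)^*].$$

The derivation of Eq. (12) gives $\chi=\langle e_0,w(t)\rangle$, where

$$\dot w=-\mathcal Bw-ig\,[f(t-\lambda)V_{\rm L}-f(t)V_{\rm R}]\,w,\qquad w(0)=e_0.$$

The propagator of this equation over one period is analytic in $\lambda$. At $\lambda=0$ it fixes $e_0$, and by Eq. (14) it has spectral radius below one on $e_0^\perp$. The simple isolated eigenvalue $1$ and its projector therefore continue analytically. For small complex $\lambda$ and $t\in2\Theta\mathbb N$,

$$\chi=a(\lambda)e^{t\mu(\lambda)}+O(e^{-ct}),$$

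with analytic $a$ and $\mu$, $a(0)=1$ and $\mu(0)=0$.

At these times $f(t)=f(0)=0$. Also $\partial_s[U(t,s)V_sU(s,t)]=U(t,s)\dot V_sU(s,t)$. Integration by parts then gives $\partial_\lambda U'=-iXU$ at $\lambda=0$.

For real $\lambda$ the function $\chi$ is real, since only even orders of the Dyson series contribute. Together with unitarity this gives $\partial_\lambda\chi=0$ and $\partial_\lambda^2\chi=-m(t)$ at $\lambda=0$. Cauchy's estimates allow us to differentiate the remainder, so $\mu'(0)=0$ and $\mu''(0)=-2D$.

Consequently $\chi(\theta/\sqrt t,t)\to e^{-D\theta^2}$. The bound $|\partial_t\chi|\le2g\omega_0|\lambda|$ extends this to all $t\to\infty$, which completes the proof of (i).

### E. Absence of the echo

We return to $\psi(t)$ and take $g$ large. Put $G(t,s)=\operatorname{tr}U(t,s)$. Write each Dyson term through right multiplications and commute $\ell(v)^*$ through them with Eq. (10). For real $v\in\mathfrak h$ this gives

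$$\ell(v)^*\psi(t)=-ig\int_0^tf(s)\langle v,\xi_s\rangle G(t,s)\psi(s)\,ds.\tag{21}$$

Since $\langle\psi(t),\psi(s)\rangle=\overline{G(t,s)}$, it follows that

$$\langle\psi,A(v)\psi\rangle=2g\int_0^tf(s)\langle v,\xi_s\rangle|G(t,s)|^2ds.\tag{22}$$

Define $\beta(t)=\langle\psi,A(\xi_t)\psi\rangle$ and $\zeta(t)=\|P(\xi_t)\psi\|\le1$. For $v\perp\xi_t$ we have $\ell(v)^*=\ell(v)^*P(\xi_t)$, so

$$\|\ell(v)^*\psi\|\le\|v\|\zeta,\qquad|\langle\psi,A(v)\psi\rangle|\le2\|v\|\zeta.\tag{23}$$

By Eq. (10), $A(\xi_t)^2\le4-V_t^2$. The square root is operator monotone, so $\pm A(\xi_t)\le(4-V_t^2)^{1/2}$. By cyclicity of the trace, the expectation of the right side in any state $U(t,s)e_0$ is

$$\beta_*=\frac1{2\pi}\int_{-2}^2(4-x^2)\,dx=\frac{16}{3\pi}.$$

Thus $|\beta|\le\beta_*$. The next lemma says that this bound is nearly attained, with the sign of $f$, except just after a zero of the field.

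**Lemma 3.** *Let $t_0$ be a nonnegative multiple of $\Theta$. Let $\epsilon$ be the sign of $f$ on $(t_0,t_0+\Theta)$, and put $\delta=\beta_*-\epsilon\beta\in[0,2\beta_*]$. Then*

$$\int_{t_0}^{t_0+\Theta}g|f|\zeta\,dt\le cg^{3/10},\qquad\int_{t_0}^{t_0+\Theta}g|f|\delta\,dt\le cg^{3/5}.\tag{24}$$

*Proof.* We begin with a positive-commutator estimate in the manner of Kato [13]. By Eq. (10), $\dot\beta=2gf\zeta^2+\langle\psi,A(\dot\xi_t)\psi\rangle$. Since $\dot\xi_t\perp\xi_t$, Eq. (23) gives

$$\dot\delta+g|f|\zeta^2\le2\nu\zeta-g|f|\zeta^2\le\min\big(2\nu,\ \nu^2/(g|f|)\big).$$

For $a\le b$ in the half-period it follows that

$$\delta(b)+\int_a^bg|f|\zeta^2dt\le\delta(a)+\frac{c\ln g}g.\tag{25}$$

In particular, $\int g|f|\zeta^2dt\le c$ over the half-period.

Next we bound from below the contribution of very recent times to Eq. (22). Let $t=t_0+\tau$ with $g^{-1/5}\le\tau\le\Theta/2$. Put $h=(g\tau)^{-2/3}$, which is less than $\tau/2$. Then $\vartheta=g\int_{t-h}^t|f|\,ds$ is of order $(g\tau)^{1/3}$. Compare the states

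$$\psi_1=U(t,t-h)e_0,\qquad\psi_*=e^{-i\epsilon\vartheta V_t}e_0.$$

They differ in norm by at most $2\nu h\vartheta\le c(g\tau)^{-1/3}$.

The operator $Q=(4-V_t^2)^{1/2}-\epsilon A(\xi_t)$ satisfies $0\le Q\le4$. In the frozen evolution all letters equal $\xi_t$, so $P(\xi_t)$ detects only the vacuum amplitude $J_1(2u)/u$. By Eq. (10) and the integral $\int_0^\infty J_1(u)^2u^{-2}du=4/(3\pi)$,

$$\langle\psi_*,Q\psi_*\rangle=\beta_*-2\int_0^\vartheta\frac{J_1(2u)^2}{u^2}du=2\int_\vartheta^\infty\frac{J_1(2u)^2}{u^2}du\le\frac c{\vartheta^2}.$$

Since $Q$ is positive,

$$\langle\psi_1,Q\psi_1\rangle\le2\langle\psi_*,Q\psi_*\rangle+8\|\psi_1-\psi_*\|^2\le c(g\tau)^{-2/3}.$$

Apply Eq. (22) to the evolution started at $t-h$, and use $C\le1$. We obtain

$$2g\int_{t-h}^t|f(s)||G(t,s)|^2ds\ge\beta_*-c(g\tau)^{-2/3}.\tag{26}$$

Earlier half-periods could enter $\beta$ with the opposite sign; this is the echo. We remove them by a choice of test vector.

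Take a smooth function $0\le\varphi\le1$, equal to $1$ on $[t-\tau/2,t]$ and supported in $[t-\tau,t+\tau]$, with $|\varphi^{(n)}|\le c\tau^{-n}$ for $n\le2$. The closed span of the $\xi_s$ is isomorphic to $L^2(\sigma\,d\omega)$, with $\xi_s$ corresponding to $e^{i\omega s}$. Since $1/\sigma\le c(1+\omega^4)$, there is a real $v$ with

$$\langle v,\xi_s\rangle=\varphi(s),\qquad\|v\|^2\le c\int(\varphi^2+\varphi''^2)\,ds\le c\tau^{-3}.$$

By Eq. (22), $\epsilon\langle\psi,A(v)\psi\rangle$ is at least the left side of Eq. (26). Also $v-\xi_t\perp\xi_t$, because $\varphi(t)=1$. Equation (23) then gives

$$\delta(t)\le c(g\tau)^{-2/3}+c\tau^{-3/2}\zeta(t).\tag{27}$$

Now let $2g^{-1/5}\le\tau\le\Theta/2$. Since $\int g|f|\zeta^2dt\le c$, the interval $[t_0+\tau/2,t_0+\tau]$ contains a time at which $\zeta\le c/(\tau\sqrt g)$. Use Eq. (27) at that time and Eq. (25) afterwards. For all $t\in[t_0+\tau,t_0+\Theta]$,

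$$\delta(t)+\int_{t_0+\tau}^tg|f|\zeta^2ds\le cg^{-1/2}\tau^{-5/2}.\tag{28}$$

By the Schwarz inequality, the interval $[t_0+\tau,t_0+2\tau]$ contributes at most $cg^{1/4}\tau^{-1/4}$ to the first integral in Eq. (24). It contributes at most $cg^{1/2}\tau^{-1/2}$ to the second. Summing over $\tau=\Theta/2,\Theta/4,\dots$ down to order $g^{-1/5}$ gives $cg^{3/10}$ and $cg^{3/5}$. The remaining initial interval has $\int g|f|\,dt\le cg^{3/5}$ and obeys the same two bounds. ∎

### F. The strong field

Put $L=\ell(\dot\xi_t)$, so that $\dot V_t=L+L^*$ and $\dot m=-2gf\langle\dot V_t\psi,H_0\psi\rangle$. Equation (21), applied to the evolution with all times shifted by $\lambda$, reads

$$L^*e^{i\lambda H_0}\psi(t)=-ig\int_0^tf(s)C'(t-s-\lambda)G(t,s)\,e^{i\lambda H_0}\psi(s)\,ds.$$

Differentiation at $\lambda=0$ gives $L^*H_0\psi=H_0L^*\psi+g\int_0^tf(s)C''(t-s)G(t,s)\psi(s)\,ds$. Hence

$$\dot m=-2g^2f(t)\int_0^tf(s)C''(t-s)|G(t,s)|^2ds-4gf\operatorname{Re}\Xi,\qquad\Xi=\langle L^*\psi,H_0\psi\rangle.$$

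For $s\le t$ we have $-C''(t-s)=\langle j_tv_0,\xi_s\rangle$, where $v_0=-(B^T)^2\xi$ and $\langle\xi,v_0\rangle=\nu^2$. By Eqs. (22) and (23), the first term equals $g\nu^2f\beta+O(g|f|\zeta)$. Thus

$$\big|\dot m-\beta_*\nu^2g|f|\big|\le cg|f|\,(\delta+\zeta+|\Xi|).\tag{29}$$

It remains to bound $\Xi$. The direct bound $|\Xi|\le\nu\zeta\sqrt m$, together with Lemma 3, gives $m\le cg$ on $[0,\Theta]$. At long times this bound is useless, and we must use the Markov property.

Let $a\le t$ be a nonnegative multiple of $\Theta$. Then

$$X(t)=U(t,a)X(a)U(a,t)+X(t,a).$$

Stationarity and the symmetry $V\to-V$ give $\|X(t,a)\|_2^2=m(t-a)$. By the triangle inequality, $\sqrt{m(t)}\le c\sqrt g\,(1+t)$.

Suppose that $Z$ belongs to the algebra generated by the $V_u$ with $u\ge a$. Then so does $U(a,t)ZU(t,a)$. By the Markov property, the projection of $X(a)e_0$ on words with letters in the future of $a$ has norm $\|\phi(a)\|$. Therefore

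$$|\operatorname{tr}(Z^*X(t))|\le\|Z\|_2\,\big[\Phi+c\sqrt g\,(1+t-a)\big],\qquad\Phi=g^{2/3}+\sup_k\|\phi(k\Theta)\|.\tag{30}$$

The number $\Phi$ is finite by Eq. (14).

By Eq. (21), $L^*\psi=Z\psi$ with

$$Z=-ig\int_0^tf(s)C'(t-s)G(t,s)U(s,t)\,ds.$$

So $\Xi=-\operatorname{tr}(Z^*X)$ and $\|Z\|_2\le\nu\zeta$. Choose $T=c\ln g$ such that $g\int_T^\infty|C'(u)|(1+u)\,du\le1/g$, and split the integral at $t-s=T$.

- In the old part, apply Eq. (30) to each $U(s,t)$, with $a$ the last multiple of $\Theta$ not exceeding $s$. The total is at most $c\Phi/g$.
- The recent part has $\|\cdot\|_2$ norm at most $\nu\zeta+1/g$. Equation (30) applies to it with $t-a\le T+\Theta$, and $\sqrt g\ln g\le c\Phi$.

Hence $|\Xi|\le c(\zeta+1/g)\Phi$. By Eq. (29) and Lemma 3, on every half-period

$$\int_{t_0}^{t_0+\Theta}\big|\dot m-\beta_*\nu^2g|f|\big|\,dt\le cg^{3/10}\Phi.\tag{31}$$

In particular, $D\le cg+cg^{3/10}\Phi$.

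Finally we bound $\Phi$ in terms of $D$. Apply Eq. (15) to $Y=\phi_\infty-\phi$. By Eq. (19), $Y(0)+\Pi Y(\Theta)=-\Pi\phi(\Theta)$, whose squared norm is at most $m(\Theta)\le cg$. By Eqs. (13) and (20),

$$\Lambda=2\int_0^\Theta\|\mathcal S^{1/2}(\phi_\infty-\phi)\|^2dt\le4\Theta D+2m(\Theta).$$

Thus $\|Y(0)\|^2\le cg^{1/3}(D+g)$. Moreover $\|\phi(k\Theta)\|\le2\|Y(0)\|$, since $\|\phi_\infty(k\Theta)\|=\|Y(0)\|$ and $\|Y(t)\|$ does not increase. Combining these bounds with the one for $D$,

$$\Phi^2\le cg^{4/3}+cg^{19/30}\Phi.$$

Since $19/30<2/3$, this implies $\Phi\le cg^{2/3}$. The right side of Eq. (31) is then at most $cg^{29/30}$, and summation over half-periods proves Eq. (6). The mean of $|f|$ is $2/\pi$, which gives Eq. (7) and completes the proof of the theorem. ∎

## III. The double Lorentzian model

In the simulations of Ref. [1], the root mean square Rabi frequency $F(\overline{x_{jk}^2})^{1/2}/\hbar$ has the envelope

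$$\Omega(\omega)=\Omega\left[\frac{\Gamma^2}{(\omega-\tilde\omega)^2+\Gamma^2}+\frac{\Gamma^2}{(\omega+\tilde\omega)^2+\Gamma^2}\right].\tag{32}$$

(The arXiv version prints the same sign in both denominators, which we read as a misprint.) The profile $\sigma\propto\Omega(\omega)^2$ satisfies our assumption. Elementary integration gives

$$g^2=\hbar\rho\int\Omega(\omega)^2d\omega=\pi\hbar\rho\,\Gamma\Omega^2\,\frac{\tilde\omega^2+2\Gamma^2}{\tilde\omega^2+\Gamma^2},\qquad\nu^2=\tilde\omega^2+\Gamma^2.$$

Equation (7) then takes the form of Eq. (4), with

$$K_3=\frac{16}{3\pi^{3/2}}\sqrt{\Big(1+\frac{\Gamma^2}{\tilde\omega^2}\Big)\Big(1+\frac{2\Gamma^2}{\tilde\omega^2}\Big)}.\tag{33}$$

For the value $\Gamma=0.3\,\tilde\omega$ used there, $K_3\approx1.09$. The same constant applies off resonance. Our error bound is too weak to certify the accuracy of this value at moderate fields, and we make no comparison with numerical data.

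## IV. Conclusion

For the profiles considered, the energy in the limit of dense levels diffuses at every field strength, with a Gaussian long-time distribution. The coefficient is quadratic in a weak field and linear in a strong one. Its leading strong-field term depends on the power spectrum only through $\langle x^2\rangle$ and $\langle\dot x^2\rangle$. The resonance in Eq. (3) therefore disappears, which settles for fixed $\omega_0$ the frequency dependence left open in Ref. [1].

The result has three limitations. The limit $\rho\to\infty$ is taken first; at finite $\rho$, dynamical localization is expected to stop the diffusion eventually [3], and we have not treated a joint limit in $\rho$ and $g$. The flat band of Ref. [3] lies outside our class of profiles. The error exponent $1/30$ is presumably far from optimal.

Equation (7) is proportional to $\hbar$, whereas the classical coefficient (3) is not. In this order of limits, the loss of quantum-classical correspondence predicted in Ref. [1] is thus an exact property of the ensemble with independent matrix elements. It does not follow that the correspondence fails for a quantized chaotic Hamiltonian, whose matrix elements are correlated [4, 14].
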